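# Sharp error bounds for covariance estimation from one-bit samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, the mean squared operator norm error of the one-bit arcsine estimator, for every sample size, dimension and correlation matrix. For masked estimation we improve both terms in the main theorem of Dirksen, Maly and Rauhut and remove its sample size assumption. For bounded spectrum and any mask with $m$ entries per row, the sufficient sample size drops from $m\log p+\log^3p$ to $m+\log p$. We also obtain logarithm-free effective rank bounds for Kendall's tau and for a two-bit dithered estimator.

## 1. Results

### 1.1 Setting and previous work

Let $\Sigma$ be a $p\times p$ correlation matrix, possibly singular. Let $X,X^1,\dots,X^n$ be i.i.d. $N(0,\Sigma)$, and put $Y=\operatorname{sign}X$ and $Y^k=\operatorname{sign}X^k$. Scalar functions act entrywise and $\odot$ is the entrywise product. Define
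$$\Gamma=\mathbb EYY^T=\tfrac2\pi\arcsin\Sigma,\qquad \hat\Gamma=\frac1n\sum_kY^k(Y^k)^T,\qquad \Delta=\sin\big(\tfrac\pi2\hat\Gamma\big)-\Sigma .$$
Thus $\Delta$ is the error of the one-bit estimator. Write
$$\lambda=\|\Sigma\|,\qquad r=p/\lambda,\qquad A_{ij}=(1-\Sigma_{ij}^2)^{1/2},\qquad B_k=Y^k(Y^k)^T-\Gamma ,$$
so that $r$ is the effective rank of $\Sigma$. For symmetric $N$ let
$$s(N)^2=\|\mathbb E(N\odot B_1)^2\|=\|N^2\odot\Gamma-(N\odot\Gamma)^2\| .$$
A *mask* is a symmetric $M\in[0,1]^{p\times p}$. Put $m=\max_i\sum_jM_{ij}$ and $s=s(M\odot A)$. Then $\|M\|\le m$ and $s\le\sqrt{\lambda m}$, by (F1) and (F2) below. Constants are absolute unless indicated.

Let $t\ge0$ and $\ell=\log(ep)+t$. Dirksen, Maly and Rauhut [DMR, Theorem 1] proved that if $n\gtrsim\ell\log^2p$, then with probability at least $1-2e^{-ct}$,
$$\|M\odot\Delta\|\lesssim s\sqrt{\frac\ell n}+\|M\|\frac\ell n. \tag{1}$$
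(Their second coefficient, $\max\{\|M\odot A\|,\|M\odot\Sigma\|\}$, lies between $\|M\|/2$ and $\|M\|$.) Their lower bound has leading term $s/\sqrt n$. To my knowledge, (1) is the best known bound for general $\Sigma$ and $M$. The closest other results are these.

- For the sine transform of Kendall's tau in transelliptical models, Han and Liu [HL] and Wegkamp and Zhao [WZ] obtain $\lambda(\sqrt{r\log p/n}+r\log p/n)$. For Gaussian copulas, Mitra and Zhang [MZ] obtain $\lambda(\sqrt{p/n}+p/n)$, which has no logarithm but loses the effective rank.
- Barber and Kolar [BK] show that $Y$ is subgaussian with a constant depending on the condition number of $\Sigma$; see also [ZV]. This gives logarithm-free unmasked bounds for well-conditioned $\Sigma$.
- For *unquantized* Gaussian samples, the unmasked error has order $\lambda(\sqrt{r/n}+r/n)$ [KL]. For general masks and bounded $\lambda$, the bound of [CGT], which improves [LV], needs $n\gtrsim m\log p$.
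- The general sharp inequalities for independent sums [BvH] retain a term of at least $\log p$ times the norm of one summand.

### 1.2 New results

**Theorem 1 (arbitrary masks).** For all $n,p,\Sigma,M$ and $t\ge0$, with probability at least $1-e^{-t}$,
$$\|M\odot\Delta\|\lesssim\frac{s+\min\{s,\lambda\}\sqrt\ell}{\sqrt n}+\frac{\min\{\|M\|\ell,\ m+\lambda\ell\log(e+n/\ell)\}}{n}. \tag{2}$$
Moreover, with $\ell_0=\log(ep)$,
$$c\Big(\frac s{\sqrt n}+\frac{\|M\|}n\Big)-\frac\lambda n\le\big(\mathbb E\|M\odot\Delta\|^2\big)^{1/2}\le C\Big(\frac s{\sqrt n}+\frac mn+\lambda\sqrt{\frac{\ell_0}n}+\lambda\frac{\ell_0}n\Big). \tag{3}$$

Inequality (2) implies (1) for every $n$. For bounded $\lambda$, it shows that $n\gtrsim\varepsilon^{-2}(m+\log p)$ samples give error $\varepsilon\le1$, with no assumption on the structure of the mask.

The two sides of (3) match when $m\lesssim\|M\|$, $s\ge C\lambda\sqrt{\ell_0}$ and $n\ge\ell_0$. The first condition holds for banded masks and for all masks with comparable row sums. I do not claim that the sides match for every mask. An additive logarithm is necessary: if $\Sigma=\mathrm{Id}$ and $M$ is a perfect matching, then $s=m=1$, while the error is a maximum of $p/2$ independent terms and has order $\sqrt{\ell_0/n}$ for $n\ge\ell_0$.

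Without a mask the answer is complete.

**Theorem 2 (exact order of the risk).** For all $n,p,\Sigma$,
$$\mathbb E\|\Delta\|^2\asymp\Big(\frac1r+\frac1n\Big)\sum_{i,j}\Big(\frac{A_{ij}^3}{n}+\frac{A_{ij}}{n^3}\Big). \tag{4}$$
For $r\ge2$ this is of order $\lambda^2(r/n+r^2/n^2)$. Also, for every $\Sigma$, with probability at least $1-e^{-t}$,
$$\|\Delta\|\lesssim\lambda\Big(\sqrt{\frac{r+t}n}+\frac{r+t}n\Big). \tag{5}$$

So the one-bit estimator always attains the rate of the unquantized sample covariance. Formula (4) also quantifies its gain under strong correlation, which was observed in [DMR].

**Corollary 3.** Let $X^1,\dots,X^n$, $n\ge2$, instead be i.i.d. transelliptical, with continuous marginals and latent correlation matrix $\Sigma$. Let $\hat T$ be their Kendall's tau matrix. Then (5) holds for $\sin(\frac\pi2\hat T)-\Sigma$.

Finally, let $X$ be centered with arbitrary covariance $\Sigma$, and $K_0$-subgaussian: $\|\langle X,x\rangle\|_{\psi_2}\le K_0\|\langle X,x\rangle\|_{L^2}$ for all $x$. Theorem 4 of [DMR] estimates $\Sigma$ from two dithered bits per entry. Chen and Ng [CN] improved the two-bit rate to $\|\Sigma\|(\sqrt{r\log^2(np)/n}+r\log^2(np)/n)$, where $r=\operatorname{tr}\Sigma/\|\Sigma\|$.

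Fix $b_i>0$ with $b_i^2\ge\Sigma_{ii}$. Draw independent dithers $\tau_i^k,\bar\tau_i^k$ with density $f_i(x)=(2b_i)^{-1}(1+|x|/b_i)^{-2}$. Put
$$U_i^k=\frac{\operatorname{sign}(X_i^k+\tau_i^k)-\operatorname{sign}\tau_i^k}{2f_i(\tau_i^k)},$$
and define $\bar U^k$ likewise from $\bar\tau^k$. Let $\hat\Sigma$ be the symmetric part of $\frac1n\sum_kU^k(\bar U^k)^T$.

**Theorem 4 (two bits).** With $\beta=\sum_ib_i^2$ and $\Lambda=\|\Sigma\|+\max_ib_i^2$,
$$\mathbb E\|\hat\Sigma-\Sigma\|\lesssim_{K_0}\sqrt{\Lambda\beta/n}+\beta/n .$$

For $b_i^2=\max_j\Sigma_{jj}$ this is the unmasked rate of [DMR, Theorem 4] with all logarithms removed. For $b_i^2\asymp\Sigma_{ii}$ it is the rate of [KL]. Unlike the estimators of [DMR, CN], this one uses the dither values. Unlike that of [CN], it also needs the scales $b_i$ in advance.

### 1.3 Conventions

For a random matrix $W$, write $\|W\|_{L^u}=(\mathbb E\|W\|^u)^{1/u}$. Write $X_i=\langle\theta_i,g\rangle$ with unit vectors $\theta_i$ and $g$ standard Gaussian. We use four standard facts.

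- **(F1)** If $P\succeq0$, then $\|P\odot H\|\le\max_iP_{ii}\,\|H\|$ (Schur). If $|H_{ij}|\le N_{ij}$, then $\|H\|\le\|N\|$. The norm of a matrix is at most its largest absolute row or column sum.
- **(F2)** The Taylor coefficients of $\frac2\pi\arcsin$ are nonnegative and sum to one. Hence $\Gamma=\Sigma\odot P$ for a correlation matrix $P$, and $\Gamma\succeq\frac2\pi\Sigma$. So $\frac2\pi\lambda\le\|\Gamma\|\le\lambda$, as in [WZ].
- **(F3)** $\sum_j\Sigma_{ij}^2\le\lambda$ for each $i$.
- **(F4)** The $L^u$ norm of a maximum of $J$ variables is at most $J^{1/u}$ times their largest $L^u$ norm.

## 2. A matrix Rosenthal inequality

In the next inequality, the usual term $q\max_k\|Z_k\|$ is replaced by the largest norm of a sum of at most $q$ summands.

**Theorem 5.** Let $Z_1,\dots,Z_n$ be i.i.d. centered symmetric $p\times p$ matrices with all moments finite. Put $Z_K=\sum_{k\in K}Z_k$, $W=Z_{[n]}$ and
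$$\sigma^2=\|\mathbb EW^2\|,\qquad v^2=v(W)^2=\sup_{\|H\|_F\le1}\mathbb E\langle H,W\rangle^2,\qquad \xi=\max_{|K|\le q}\|Z_K\| .$$
For every integer $q\ge2$,
$$\|W\|_{L^{2q}}\le p^{1/(2q)}\big(2\sigma+2\sqrt q\min\{\sigma,v\}+4\|\xi\|_{L^{2q}}\big).$$

Step 1 of the proof adapts the Gaussian creation and annihilation argument of Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW], who also announce Bernstein-type extensions. Step 2 is a form of a square function estimate of Bourgain [B]. The new point is its use in Step 3.

*Proof.* Let $\mathbb E_k$ integrate out $Z_k$. A vector- or matrix-valued function of the $Z_k$ has the orthogonal Hoeffding decomposition $f=\sum_Kf_K$, where $f_K=\prod_{k\in K}(1-\mathbb E_k)\prod_{k\notin K}\mathbb E_kf$. In this proof $|\cdot|$ is the Euclidean or normalized Hilbert–Schmidt norm, and $\|f\|_u=(\mathbb E|f|^u)^{1/u}$.

Suppose $f$ has all moments and degree at most $q-1$, meaning that $f_K=0$ for $|K|\ge q$. For $k\in K$, the product $Z_kf_K$ is still centered in each variable of $K\setminus k$. Hence $Wf=W_+f+W_-f+W_0f$, where
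$$W_+f=\sum_K\sum_{k\notin K}Z_kf_K,\qquad W_-f=\sum_K\sum_{k\in K}\mathbb E_k(Z_kf_K),\qquad W_0f=\sum_K(Z_Kf_K)_K .$$

*Step 1: $\|W_\pm f\|_2\le(\sigma+\sqrt q\min\{\sigma,v\})\|f\|_2$.* Working column by column, assume $f$ is vector-valued. Orthogonality gives
$$\|W_+f\|_2^2=\sum_{|J|\le q}\ \sum_{k,l\in J}\mathbb E\langle Z_kf_{J\setminus k},Z_lf_{J\setminus l}\rangle .$$
Each set occurs as $J\setminus k$ at most $n$ times. So the terms with $k=l$ total at most $\sigma^2\|f\|_2^2$. By Cauchy–Schwarz the whole sum is at most $q\sigma^2\|f\|_2^2$.

For $k\ne l$ put $x=f_{J\setminus k}$ and $y=f_{J\setminus l}$. Then $x$ does not depend on $Z_k$ and $y$ does not depend on $Z_l$. By duality, $\|\mathbb E_k(Z_k\phi)\|_F^2\le\frac{v^2}n\mathbb E_k\phi^2$ for scalar $\phi$. Therefore
$$\mathbb E_k\mathbb E_l\langle Z_kx,Z_ly\rangle=\sum_{a,i,j}\mathbb E_k[(Z_k)_{ai}y_j]\;\mathbb E_l[(Z_l)_{aj}x_i]\le\frac{v^2}{2n}\big(\mathbb E_k|y|^2+\mathbb E_l|x|^2\big).$$
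The terms with $k\neq l$ thus total at most $(q-1)v^2\|f\|_2^2$. This proves the claim for $W_+$. For $W_-$, use $\mathbb E\langle W_-f,h\rangle=\mathbb E\langle f,W_+h\rangle$ with $h=W_-f$.

*Step 2: a square function estimate.* Put $\mathcal Sh=(\sum_{|K|\le q}|h_K|^2)^{1/2}$ and $u=2q/(q-1)$. We claim that $\|\mathcal Sh\|_u\le4\|h\|_u$ for every Hilbert-space-valued $h$.

For a fixed vector $a$ and a centered random vector $U$, expand and use $\langle a,U\rangle^2\le|a|^2|U|^2$ to get
$$\mathbb E|a+U|^4-\mathbb E\big(|a|^2+\tfrac14|U|^2\big)^2\ge\mathbb E\big[\tfrac{11}2\langle a,U\rangle^2+4\langle a,U\rangle|U|^2+\tfrac{15}{16}|U|^4\big]\ge0 .$$
So $h\mapsto(\mathbb E_kh,\frac12(h-\mathbb E_kh))$ is a contraction in $L^4$. Composing over $k$ shows that $h\mapsto(2^{-|K|}h_K)_K$ is one too. Hence $h\mapsto(h_K)_{|K|\le q}$ has norm at most $2^q$ in $L^4$, and at most $1$ in $L^2$. Riesz–Thorin interpolation with parameter $2/q$ gives the claim.

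*Step 3.* By orthogonality, Hölder's inequality and Step 2,
$$\|W_0f\|_2\le\Big(\sum_K\|Z_Kf_K\|_2^2\Big)^{1/2}\le\|\xi\,\mathcal Sf\|_2\le4\|\xi\|_{L^{2q}}\|f\|_u .$$
Take $f=W^{q-1}$ and define $\mu^{2q}=p^{-1}\mathbb E\operatorname{tr}W^{2q}$. Then $\|Wf\|_2=\mu^q$. Jensen's inequality for the normalized trace gives $\|f\|_2\le\|f\|_u\le\mu^{q-1}$. Add the three bounds, divide by $\mu^{q-1}$, and use $\|W\|_{L^{2q}}\le p^{1/(2q)}\mu$. ∎

Write a Gaussian matrix as a sum of $n$ i.i.d. Gaussian matrices and let $n\to\infty$. Then $\|\xi\|_{L^{2q}}\to0$. After symmetric dilation we recover the following bound of [BKNPW], for centered Gaussian $a\times b$ matrices $G$ and $u\ge1$:
$$\|G\|_{L^u}\lesssim\|\mathbb EGG^T\|^{1/2}+\|\mathbb EG^TG\|^{1/2}+v(G)\sqrt{u+\log(a+b)} . \tag{6}$$

We will apply Theorem 5 to $Z_k=M\odot A\odot B_k$. Section 3 bounds $v$ and Section 4 bounds $\xi$.

## 3. Quadratic forms in Gaussian signs

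**Lemma 6.** For symmetric $H$, $\operatorname{Var}\big(Y^T(H\odot A)Y\big)\le4\lambda^2\|H\|_F^2$.

*Proof.* Call the quadratic form $F(g)$. Only pairs with $A_{ij}>0$ contribute. For these, $\theta_{ij}=(\theta_j-\Sigma_{ij}\theta_i)/A_{ij}$ is a unit vector orthogonal to $\theta_i$. Put
$$G_i=\sum_jH_{ij}A_{ij}\operatorname{sign}\langle\theta_{ij},g\rangle .$$
The Gram matrix of $(A_{ij}\theta_{ij})_j$ is a principal submatrix of $\Sigma-\Sigma e_ie_i^T\Sigma$, so it has norm at most $\lambda$. By (F2), the covariance of $(A_{ij}\operatorname{sign}\langle\theta_{ij},g\rangle)_j$ is the entrywise product of this Gram matrix with a correlation matrix. Hence $\mathbb EG_i^2\le\lambda\sum_jH_{ij}^2$.

On the hyperplane $X_i=0$ we have $Y_j=\operatorname{sign}\langle\theta_{ij},g\rangle$. So the distributional gradient of $F$ is $4\sum_i\delta(X_i)G_i\theta_i$. For $0<\rho<1$ write $F_\rho(g)=\mathbb E_{g'}F(\rho g+\sqrt{1-\rho^2}g')$, with $g'$ an independent copy of $g$. With $\varphi$ the standard normal density,
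$$\nabla F_\rho=4\rho\sum_i\frac{\varphi(\rho X_i/\sqrt{1-\rho^2})}{\sqrt{1-\rho^2}}\,(G_i)_\rho\,\theta_i .$$
The fraction is independent of $(G_i)_\rho$ and has second moment $(2\pi\sqrt{1-\rho^4})^{-1}$. Also $\mathbb E(G_i)_\rho^2\le\mathbb EG_i^2$ and $|\sum_ia_i\theta_i|^2\le\lambda|a|^2$. The Hermite expansion of $F$ now gives
$$\operatorname{Var}F=\int_0^1\frac2\rho\,\mathbb E|\nabla F_\rho|^2\,d\rho\le\lambda^2\|H\|_F^2\int_0^1\frac{16\rho\,d\rho}{\pi\sqrt{1-\rho^4}}=4\lambda^2\|H\|_F^2 .\qquad∎$$

## 4. Short sums

**Proposition 7.** If $0\le N_{ij}\le M_{ij}$ for all $i,j$, and $u\ge\max\{k,\log(ep)\}$, then
$$\Big\|N\odot\sum_{l=1}^kB_l\Big\|_{L^u}\lesssim m+\lambda u .$$

The triangle inequality would only give $km$. We reduce to well-conditioned blocks and compare each block with a Gaussian chaos.

### 4.1 Well-conditioned blocks

We use two theorems of Marcus, Spielman and Srivastava [MSS, Corollary 1.5 and Theorem 6.1].

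- If $\sum_iz_iz_i^T\preceq\mathrm{Id}$ and $|z_i|^2\le\delta$, then for every $j$ the indices split into $j$ sets $S$ with $\|\sum_{i\in S}z_iz_i^T\|\le(j^{-1/2}+\delta^{1/2})^2$. (Their hypothesis of equality is reached by appending short vectors.)
- (Paving.) The indices of a symmetric matrix $H$ with zero diagonal split into $C(\varepsilon)$ sets $S$ with $\|H_{SS}\|\le\varepsilon\|H\|$.

Apply the first to $z_i=\theta_i/\sqrt\lambda$ with $j=\lceil\lambda\rceil$. This gives $\|\Sigma_{SS}\|\le4$. Pave each $\Sigma_{SS}-\mathrm{Id}$ with $\varepsilon=1/6$. Then cut the sets into pieces of size at most $\lceil r\rceil$, which adds at most $\lambda$ sets. We obtain, and now fix, a partition of $[p]$ into $L\le\min\{p,C\lambda\}$ *parts* $S$ with
$$\tfrac12\mathrm{Id}\preceq\Sigma_{SS}\preceq\tfrac32\mathrm{Id},\qquad|S|\le\lceil r\rceil . \tag{7}$$

Call $V\subset[p]$ *good* if $\frac1{29}\mathrm{Id}\preceq\Sigma_{VV}\preceq3\,\mathrm{Id}$. A union of two parts need not be good, so one more step is needed.

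**Lemma 8.** Let $S,T$ be parts, possibly equal. There are random disjoint sets $I\subset S$ and $J\subset T$ such that $I\cup J$ is always good, and $\mathbb P(i\in I,j\in J)\ge c_1$ whenever $i\in S$, $j\in T$ and $|\Sigma_{ij}|\le\frac14$. Here $c_1>0$ is absolute.

*Proof.* Form $I$ by keeping each element of $S$ independently with probability $1/24$. Let $\Pi$ be the orthogonal projection onto the span of $(\theta_i)_{i\in I}$. By (7),
$$|\Pi\theta_j|^2\le2\sum_{i'\in I}\Sigma_{i'j}^2,\qquad\sum_{i'\in S}\Sigma_{i'j}^2\le\tfrac32 .$$
So $\mathbb E[\,|\Pi\theta_j|^2\mid i\in I\,]\le\frac14$ when $|\Sigma_{ij}|\le\frac14$. The set $T'=\{j\in T:|\Pi\theta_j|^2\le\frac12\}$ is disjoint from $I$. For such pairs, Markov's inequality gives $\mathbb P(i\in I,j\in T')\ge1/48$.

The Gram matrix $Q$ of $(\theta_j-\Pi\theta_j)_{j\in T'}$ satisfies $0\preceq Q\preceq\frac32\mathrm{Id}$ and has diagonal entries in $[\frac12,1]$. Its off-diagonal part therefore has norm at most $1$. Pave that part with $\varepsilon=\frac14$, and let $J$ be a uniformly chosen set of the paving. Then $Q_{JJ}\succeq\frac14\mathrm{Id}$, and the probability bound holds.

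Let $z=\sum_Ia_i\theta_i+\sum_Jb_j\theta_j$. Applying $\mathrm{Id}-\Pi$ gives $|b|\le2|z|$. Then (7) gives $|a|\le\sqrt2(1+\sqrt6)|z|\le5|z|$, and also $|z|^2\le3(|a|^2+|b|^2)$. So $I\cup J$ is good. ∎

### 4.2 Gaussian comparison

Write $U\le_{\rm cx}U'$ if $\mathbb E\Phi(U)\le\mathbb E\Phi(U')$ for all convex $\Phi$. Below, $g$ and $h$ are independent standard Gaussian vectors, independent of everything else. We use these standard facts.

- The order is preserved by linear maps, mixtures and independent sums. If $U_1,\dots,U_j\le_{\rm cx}U'$, with any dependence, then $\sum_iU_i\le_{\rm cx}jU'$.
- $U-\mathbb EU\le_{\rm cx}2\epsilon U$ for an independent random sign $\epsilon$.
- A centered Gaussian vector whose covariance has bounded norm is $\le_{\rm cx}Cg$. So is a vector with independent, centered, uniformly bounded coordinates.
- (Maurey–Pisier [P, Theorem 2.2].) If $Z,Z'$ are i.i.d. centered Gaussian vectors and $F$ is smooth and Lipschitz, then $F(Z)-\mathbb EF(Z)\le_{\rm cx}\frac\pi2F'(Z)Z'$.

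**Lemma 9.** Let $V$ be good. Then $Y_V\le_{\rm cx}Cg$. For disjoint $I,J\subset V$, we also have $Y_IY_J^T-\Gamma_{IJ}\le_{\rm cx}Cgh^T$.

*Proof.* We use the smoothing device of [BK]; splitting into well-conditioned blocks before applying it also appears in [ZV].

Write $X_V=Z+g_0/\sqrt{29}$, where $Z$ is centered Gaussian with covariance at most $3\,\mathrm{Id}$ and $g_0$ is an independent standard Gaussian vector. Then $\mathbb E[Y_V\mid Z]=\psi(Z)$ for a smooth odd scalar function $\psi$, with $\psi$ and $\psi'$ bounded. Given $Z$, the vector $\eta=Y_V-\psi(Z)$ has independent, centered, bounded coordinates, so $\eta\le_{\rm cx}Cg$. Moreover,
$$\psi(Z)\le_{\rm cx}\tfrac\pi2\psi'(Z)\odot Z'\le_{\rm cx}Cg,$$
where the last comparison holds conditionally on $Z$. This proves the first claim.

For the second, write
$$Y_IY_J^T-\Gamma_{IJ}=\eta_IY_J^T+\psi(Z_I)\eta_J^T+\big(\psi(Z_I)\psi(Z_J)^T-\Gamma_{IJ}\big).$$
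Conditioning on $(Z,Y_J)$ gives $\eta_IY_J^T\le_{\rm cx}CgY_J^T\le_{\rm cx}C'gh^T$. The second term is treated in the same way. The third is centered because $I\cap J=\emptyset$. By Maurey–Pisier it is dominated by $\pi/2$ times
$$(\psi'(Z_I)\odot Z_I')\,\psi(Z_J)^T+\psi(Z_I)\,(\psi'(Z_J)\odot Z_J')^T .$$
Conditioning on $Z$, these two summands are dominated by $Cg\psi(Z_J)^T$ and $C\psi(Z_I)h^T$. Each of these is dominated by $C'gh^T$. ∎

**Lemma 10.** Let $N$ have at most $p$ rows and at most $p$ columns, with entries in $[0,1]$. Suppose that $\|N\|$ and all squared Euclidean row and column norms are at most $\beta$. Let $G_{ij}=N_{ij}\langle g^i,h^j\rangle$, with independent standard Gaussian $g^i,h^j\in\mathbb R^k$. If $u\ge\max\{k,\log(ep)\}$, then $\|G\|_{L^u}\lesssim\beta+u$.

*Proof.* Let $U$ have columns $h^j\otimes Ne_j$, and let $U_i$ have columns $N_{ij}h^j$. Given the $h^j$, the matrix $G$ is Gaussian with independent rows, and
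$$\|\mathbb E_gGG^T\|\le\beta\max_j|h^j|^2,\qquad\mathbb E_gG^TG=U^TU,\qquad v(G)=\max_i\|U_i\| .$$
For $U$, the two variance terms in (6) are at most $\beta$ and $\sqrt{k\beta}$, and $v(U)\le\sqrt\beta$. For $U_i$ they are at most $\sqrt\beta$ and $\sqrt k$, and $v(U_i)\le1$. The logarithms of all dimensions are $O(u)$. By (6) and (F4),
$$\|U\|_{L^u}\lesssim\beta+\sqrt{\beta u},\qquad\big\|\max_i\|U_i\|\big\|_{L^u}\lesssim\sqrt\beta+\sqrt u,\qquad\big\|\max_j|h^j|\big\|_{L^u}\lesssim\sqrt u .$$
Applying (6) conditionally to $G$ gives $\|G\|_{L^u}\lesssim\beta+\sqrt{\beta u}+u$. ∎

### 4.3 Proof of Proposition 7

Assume $m>0$ and put $B=\sum_{l\le k}B_l$. By (F3), each row and column has at most $16\lambda$ entries with $|\Sigma_{ij}|>\frac14$. By (F1), these entries contribute at most $32\lambda k$ to the norm. So we may assume that $N$ vanishes on them.

For parts $S,T$ define
$$w_{iT}=1+\frac Lm\sum_{j\in T}M_{ij},\qquad N^{ST}_{ij}=\frac{N_{ij}}{\sqrt{w_{iT}w_{jS}}}\quad(i\in S,\ j\in T).$$
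Since $\sum_Tw_{iT}\le2L$, Cauchy–Schwarz gives, for unit vectors $x,y$,
$$|x^T(N\odot B)y|\le\sum_{S,T}\|N^{ST}\odot B_{ST}\|\Big(\sum_{i\in S}w_{iT}x_i^2\Big)^{1/2}\Big(\sum_{j\in T}w_{jS}y_j^2\Big)^{1/2}\le2L\max_{S,T}\|N^{ST}\odot B_{ST}\| . \tag{8}$$

The sums $\sum_{j\in T}N_{ij}/w_{iT}$ and $\sum_{i\in S}N_{ij}/w_{jS}$ are at most $m/L$. So the squared row and column norms of $N^{ST}$ are at most $m/L$. Also $\|N^{ST}\|\le m/L$, because
$$\Big|\sum N^{ST}_{ij}x_iy_j\Big|^2\le\Big(\sum N_{ij}x_i^2/w_{iT}\Big)\Big(\sum N_{ij}y_j^2/w_{jS}\Big).$$

Take $I,J$ from Lemma 8, independent of the sample. On the support of $N^{ST}$ put
$$N'_{ij}=\frac{c_1N^{ST}_{ij}\,\mathbf 1\{i\in I,j\in J\}}{\mathbb P(i\in I,j\in J)},$$
and put $N'_{ij}=0$ elsewhere. Then $0\le N'\le N^{ST}$ entrywise and $\mathbb E_{I,J}N'=c_1N^{ST}$.

Fix $I,J$. Lemma 9 and independence give $B_{IJ}\le_{\rm cx}C\sum_{l\le k}g_lh_l^T$. Lemma 10 with $\beta=m/L$ then gives $\|N'\odot B_{ST}\|_{L^u}\lesssim m/L+u$. Averaging over $I,J$ gives the same bound for $N^{ST}$. Finally $L^{2/u}\le e^2$, so (8) and (F4) give $\|N\odot B\|_{L^u}\lesssim m+Lu\lesssim m+\lambda u$. ∎

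## 5. Upper bounds

Put $D=\hat\Gamma-\Gamma=\frac1n\sum_kB_k$. Taylor's formula gives
$$\Delta=\tfrac\pi2A\odot D+R,\qquad|R_{ij}|\le\tfrac{\pi^2}8D_{ij}^2 . \tag{9}$$

### Proof of the upper bounds in Theorem 1

Let $q=\lceil\ell\rceil+1$. We bound $\|M\odot\Delta\|_{L^{2q}}$ by a constant times the right side of (2). Markov's inequality then gives (2). Taking $t=0$ and using $\log(e+x)\le1+\sqrt x$ gives the upper bound in (3).

*The linear term.* Apply Theorem 5 to $Z_k=M\odot A\odot B_k$. Here $\sigma=s\sqrt n$, and Lemma 6 gives $v\le2\lambda\sqrt n$. By (F1), $\xi\le2q\|M\|$.

For a second bound on $\xi$, put $u=2q\log(e+n/q)$. There are at most $(e\max\{1,n/q\})^q\le e^u$ sets $K$ with $|K|\le q$. Proposition 7 and (F4) give
$$\|\xi\|_{L^{2q}}\le\|\xi\|_{L^u}\lesssim m+\lambda u .$$
Dividing by $n$ gives the required bound for $M\odot A\odot D$.

*The remainder.* By (F1),
$$\|M\odot R\|\lesssim\min\Big\{\|M\|\max_{i,j}D_{ij}^2,\ \max_i\sum_jM_{ij}D_{ij}^2\Big\}.$$
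By Hoeffding's inequality and (F4), the first expression has $L^{2q}$ norm $O(\|M\|q/n)$.

For the second, fix $i$ and a part $S$. The vector $\epsilon Y_iY_S$ has the law of $Y_S$. Symmetrization and Lemma 9 therefore give $(D_{ij})_{j\in S}\le_{\rm cx}Cg/\sqrt n$. By Gaussian concentration,
$$\Big\|\sum_{j\in S}M_{ij}D_{ij}^2\Big\|_{L^{2q}}\lesssim\frac1n\Big(\sum_{j\in S}M_{ij}+q\Big).$$
Sum over the $L$ parts and apply (F4) to the maximum over $i$. The result is $O((m+\lambda q)/n)$. ∎

### Proof of (5) and Corollary 3

Let $S,T$ be parts and let $x,y$ be unit vectors. By Lemma 9, $\langle x,Y_S\rangle\langle y,Y_T\rangle$ is a product of two variables of bounded $\psi_2$ norm, so it has bounded $\psi_1$ norm. Apply the scalar Bernstein inequality on $\frac14$-nets of the two spheres, each of size at most $9^{\lceil r\rceil}$. For $u\ge2$ this gives
$$\|D_{ST}\|_{L^u}\lesssim\sqrt{(r+u)/n}+(r+u)/n .$$
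Since $\|D\|^2\le\sum_{S,T}\|D_{ST}\|^2$, the triangle inequality in $L^{u/2}$ yields
$$\|D\|_{L^u}\lesssim\lambda\big(\sqrt{(r+u)/n}+(r+u)/n\big). \tag{10}$$

For correlation matrices $P,Q$, telescoping and (F1) give $\|P^{\odot j}-Q^{\odot j}\|\le j\|P-Q\|$. Summing the sine series,
$$\|\sin(\tfrac\pi2P)-\sin(\tfrac\pi2Q)\|\le\tfrac\pi2\cosh(\tfrac\pi2)\,\|P-Q\| . \tag{11}$$
So (10) also holds for $\Delta$. Markov's inequality with $u=t+2$ gives (5).

In the transelliptical model, $\operatorname{sign}(X^1-X^2)$ has the law of $Y$. Indeed, increasing marginal transformations do not change it, and a difference of i.i.d. elliptical vectors is centered elliptical with the same scatter matrix. The matrix
$$\hat T=\binom n2^{-1}\sum_{k<l}\operatorname{sign}(X^k-X^l)\operatorname{sign}(X^k-X^l)^T$$
is a correlation matrix. It is the average, over maximal matchings of $[n]$, of matrices distributed as $\hat\Gamma$ with $\lfloor n/2\rfloor$ samples. So (10) holds for $\hat T-\Gamma$, and (11) finishes the proof. ∎

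## 6. Lower bounds and the exact risk

Put
$$d_{ij}=\tfrac12(1-|\Gamma_{ij}|)=\pi^{-1}\arccos|\Sigma_{ij}| .$$
This is a multiple of the angle between two lines, so it satisfies the triangle inequality. Also $d_{ij}\asymp A_{ij}\asymp1-\Gamma_{ij}^2$.

Let $\alpha=\pi/(2n)$ and $\zeta_{ij}=\alpha\sum_{k\ge2}Y_i^kY_j^k$. The addition formula for the sine gives
$$\mathbb E[\Delta\mid Y^k]-\mathbb E\Delta=\kappa\odot B_k,\qquad\kappa_{ij}=\sin\alpha\;\mathbb E\cos\zeta_{ij}=\sin\alpha\,\operatorname{Re}(\cos\alpha+\mathrm i\,\Gamma_{ij}\sin\alpha)^{n-1}. \tag{12}$$

**Lemma 11.**

- (a) $\kappa_{ij}$ is a nonincreasing function of $|\Gamma_{ij}|$.
- (b) $\|\kappa\odot H\|\lesssim\|H\|/n$ for all $H$.
- (c) $|\kappa_{ij}-\alpha A_{ij}|\lesssim n^{-2}$.
- (d) $\kappa_{ij}\asymp(d_{ij}+1/n)/n$.

*Proof.* (a) The last expression in (12) is even in $\gamma=\Gamma_{ij}$, and is constant if $n=1$. For $n\ge2$ its derivative is $-(n-1)\sin^2\alpha\,\operatorname{Im}(\cos\alpha+\mathrm i\gamma\sin\alpha)^{n-2}$. For $0\le\gamma\le1$ this power has argument in $[0,\pi/2]$.

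(b) Expand the power and use (F1). The resulting constant is at most $\alpha(1+\alpha)^{n-1}$.

(c) The variable $\zeta_{ij}-\frac\pi2\Gamma_{ij}$ has mean and second moment $O(1/n)$. Apply Taylor's formula to the cosine.

(d) The variable $\cos\zeta_{ij}$ has the law of $\sin\pi x$, where $x=(b+\frac12)/n$ and $b\sim\mathrm{Bin}(n-1,d_{ij})$. Now $\sin\pi x\asymp x(1-x)$, and
$$n^2\,\mathbb Ex(1-x)=(n-1)(n-2)d_{ij}(1-d_{ij})+\tfrac{n-1}2+\tfrac14 .\qquad∎$$

### Proof of the lower bound in (3)

Let $\mathcal R=\|M\odot\Delta\|_{L^2}$. For a unit vector $x$, (12) identifies the first-order Hoeffding components of $(M\odot\Delta)x$. Their orthogonality gives
$$\mathcal R\ge\sqrt n\,s(M\odot\kappa). \tag{13}$$
The function $s(N)=\sup_{|x|=1}\|(N\odot B_1)x\|_{L^2}$ is a seminorm bounded by $\|N\|$. So Lemma 11(c) and (F1) give
$$s/\sqrt n\lesssim\mathcal R+\|M\|n^{-3/2}.$$

By (12), $\mathbb E[B_1\odot\Delta]$ has entries $\kappa_{ij}(1-\Gamma_{ij}^2)\gtrsim A_{ij}^2/n$. By (F1), $\|B_1\odot M\odot\Delta\|\le2\|M\odot\Delta\|$. Take expectations and use (F1) and (F3):
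$$\mathcal R\gtrsim\frac{\|M\odot A\odot A\|}n\ge\frac{\|M\|-\lambda}n . \tag{14}$$
The last two displays give $s/\sqrt n+\|M\|/n\lesssim\mathcal R+\lambda/n$. This completes the proof of Theorem 1. ∎

### Proof of (4)

Now $M$ is the all-ones matrix. Put
$$\phi(d)=d(d+1/n)^2,\qquad\Phi=\frac1n\sum_{i,j}\phi(d_{ij}),\qquad V=\kappa^2\odot\Gamma-(\kappa\odot\Gamma)^2 .$$
The sum in (4) is of order $\Phi$, and (13) says that $\mathcal R^2\ge n\|V\|$.

*Large effective rank.* Suppose $r\ge2$. By (F3), $\sum_jA_{ij}^2\ge p/2$ for each $i$. So $\Phi\asymp p^2/n$, and the right side of (4) has order $p\lambda/n+p^2/n^2$. The upper bound follows from (10) and (11). Inequality (14) gives $\mathcal R\gtrsim p/n$.

Let $y$ be the vector of row sums of $\kappa$. Lemma 11(d) gives $y_i\gtrsim p/n$. Since $\kappa^2\succeq yy^T/p$, the Schur product theorem and (F2) give $\|\kappa^2\odot\Gamma\|\gtrsim p\lambda/n^2$. By Lemma 11(b), $\|\kappa\odot\Gamma\|^2\lesssim\lambda^2/n^2$. Hence $n\|V\|\gtrsim p\lambda/n$ once $r\ge r_0$, for an absolute constant $r_0\ge2$. This proves (4) for $r\ge r_0$.

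*Bounded effective rank.* For $r\le r_0$ we must show that $\mathcal R^2\asymp\Phi$. Binomial moments give $\mathbb ED_{ij}^2\lesssim d_{ij}/n$ and $\mathbb ED_{ij}^4\lesssim d_{ij}^2/n^2+d_{ij}/n^3$. By (9), $\mathcal R^2\le\mathbb E\|\Delta\|_F^2\lesssim\Phi$.

For the lower bound, start from
$$p\|V\|\ge\operatorname{tr}(V\Gamma)=\sum_{i,j,k}\kappa_{ij}\kappa_{ik}\big(\Gamma_{jk}^2-\Gamma_{ij}\Gamma_{jk}\Gamma_{ik}\big).$$
Fix a triple $(i,j,k)$. Let $a\le b\le c$ be the numbers $|\Gamma_{ij}|,|\Gamma_{jk}|,|\Gamma_{ik}|$ in increasing order. The corresponding values of $\kappa$ and $d$ satisfy $\kappa_a\ge\kappa_b\ge\kappa_c>0$ and $d_a\ge d_b\ge d_c$. The three cyclic rotations of the triple contribute at least
$$\kappa_b\kappa_c(a^2-abc)+\kappa_a\kappa_c(b^2-abc)+\kappa_a\kappa_b(c^2-abc).$$
Since $b^2\ge abc$, the first two terms total at least $\kappa_b\kappa_c(a^2+b^2-2abc)\ge0$. In the third, $c^2-abc\ge c^2(1-a)=2c^2d_a$. The triangle inequality gives $d_b\ge d_a/2$. By Lemma 11(d), the contribution is at least a constant times
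$$n^{-2}\phi(d_a)c^2\ge n^{-2}\phi(d_{ij})\Gamma_{ik}^2 .$$

The triangle inequality also gives $\phi(d_{jl})\le8(\phi(d_{ij})+\phi(d_{il}))$. Summing over $j,l$ shows that $\sum_j\phi(d_{ij})\ge n\Phi/(16p)$ for every $i$. Therefore
$$\mathcal R^2\ge n\|V\|\gtrsim\frac1{np}\sum_{i,j,k}\phi(d_{ij})\Gamma_{ik}^2\gtrsim\frac{\|\Gamma\|_F^2}{p^2}\,\Phi\gtrsim\frac\Phi{r_0^2},$$
where the last step uses (F2). ∎

## 7. Proof of Theorem 4

Constants in this section depend on $K_0$. We use two known results.

- [AZ, Theorem 2]. Let $V$ be centered with covariance $Q$, and suppose $\|\langle V,x\rangle\|_{L^8}\lesssim\|\langle V,x\rangle\|_{L^2}$ for all $x$. Put $\rho^4=n\|Q\|\operatorname{tr}Q$, and let $\tilde V_k$ be i.i.d. copies of $V\mathbf 1\{|V|\le\rho\}$. If $n\ge C\operatorname{tr}Q/\|Q\|$, then
$$\mathbb E\Big\|\frac1n\sum_k\big(\tilde V_k\tilde V_k^T-\mathbb E\tilde V_k\tilde V_k^T\big)\Big\|\lesssim\sqrt{\|Q\|\operatorname{tr}Q/n}.$$
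- Talagrand's comparison inequality [V, §8.6]. For any norm $\nu$, $G\sim N(0,\Sigma)$ and $u\ge1$,
$$\|\nu(X)\|_{L^u}\lesssim\mathbb E\nu(G)+\sqrt u\sup_{|y|\le1}\nu(\Sigma^{1/2}y).$$

Since $\frac12\int(\operatorname{sign}(x+\tau)-\operatorname{sign}\tau)\,d\tau=x$, we have $\mathbb E[U\mid X]=X$. Also $U_i=0$ unless $|\tau_i|\le|X_i|$, so $|U_i|\le2b_i(1+|X_i|/b_i)^2$.

For the analysis only, take independent vectors $\epsilon,\bar\epsilon$ of random signs and put
$$V=(U+b\odot\epsilon,\ \bar U+b\odot\bar\epsilon)=(X,X)+\eta .$$
Given $X$, the coordinates of $\eta$ are independent and centered. The two coordinates with index $i$ have $L^2$ norm at least $b_i$ and $L^8$ norm at most $Cb_i$. Hence $Q=\mathbb EVV^T$ has off-diagonal block $\Sigma$, and $\|Q\|\asymp\Lambda$ and $\operatorname{tr}Q\asymp\beta$. The conditional Marcinkiewicz–Zygmund inequality and Minkowski's inequality give
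$$\|\langle\eta,x\rangle\|_{L^8}^2\lesssim\sum_ix_i^2\|\eta_i\|_{L^8}^2\lesssim\|\langle\eta,x\rangle\|_{L^2}^2 .$$
As $\eta$ and $X$ are uncorrelated, $V$ satisfies the $L^8$–$L^2$ hypothesis.

Take $\nu(x)^4=\sum_ix_i^4/b_i^2$, so that $|V|^2\lesssim\beta+\nu(X)^4$ and $\mathbb E\nu(G)^4\le3\beta$. If $x=\Sigma^{1/2}y$ with $|y|\le1$, then $|x_i|\le b_i$, and so $\nu(x)^4\le|x|^2\le\Lambda$. Talagrand's inequality gives $\||V|^2\|_{L^u}\lesssim\beta+\Lambda u^2$. By Markov's inequality and integration of tails, $\mathbb E(|V|^2-C_1\beta)_+^2\lesssim\Lambda^2$ for some $C_1$.

Let $n\ge n_0=\lceil C_2\beta/\Lambda\rceil$, with $C_2$ large. Then $\rho^2\ge2C_1\beta$. Using $\Lambda\le2\beta$,
$$\mathbb E|V|^2\mathbf 1\{|V|>\rho\}\le4\rho^{-2}\,\mathbb E(|V|^2-C_1\beta)_+^2\lesssim\sqrt{\Lambda\beta/n}.$$
So the truncation can be removed, and
$$\mathbb E\Big\|\sum_{k\le n}(V_kV_k^T-Q)\Big\|\lesssim\sqrt{n\Lambda\beta}.$$
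By Jensen's inequality the left side is nondecreasing in $n$, so it is $O(\beta)$ for $n<n_0$. Finally, take the off-diagonal block, average over $\epsilon,\bar\epsilon$ and symmetrize. None of these steps increases the expected norm, and the result is $n(\hat\Sigma-\Sigma)$. ∎
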